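\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Temporal evolution of a charged radiating star:\\ integrability and end states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the integrable cases of the temporal equation of a separable shear-free radiating star with electric charge and a cosmological constant. There are exactly three, and we solve each of them. One extends the nonlinear model of Paliathanasis, Govender and Leon to any cosmological constant. In every other case, which includes every charged star with heat flux at its surface, we prove that no non-constant first integral is differentially algebraic. This excludes a general solution in elementary functions or in the classical special functions. The end state can nevertheless be determined. A non-extremal black hole forms precisely when the initial infall speed exceeds a threshold. The threshold solution is an extremal black hole, an asymptotically static star, or a horizon-free collapse to zero mass. We derive scaling laws near the threshold and exhibit radiating stars that form extremal black holes while obeying the dominant energy condition.
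\end{abstract}

\section{Introduction}

The fate of a radiating star depends on whether it contracts faster than it loses mass. For shear-free collapse with separable metric potentials, the junction condition of Santos \cite{santos} turns this question into one about an ordinary differential equation. With charge $Q$ and cosmological constant $\Lambda$, the radius $R(t)$ of the star obeys
\begin{equation}\label{bc}
2R\ddot R+\dot R^2+\alpha\dot R=\beta+\frac{Q^2}{R^2}+\Lambda R^2 .
\end{equation}

The case $Q=\Lambda=0$ has a long history. De Oliveira, Santos and Kolassis \cite{osk} integrated it for $\beta=0$. Banerjee, Dutta Choudhury and Bhui \cite{bhui} found a solution linear in time, which underlies the horizon-free model of Banerjee, Chatterjee and Dadhich (BCD) \cite{bcd}. Paliathanasis, Govender and Leon \cite{pgl,lgp} treated arbitrary $\alpha$ and $\beta$ by Lie symmetries and singularity analysis. They obtained an implicit quadrature, a Painlev\'e series and, for $\beta=-3\alpha^2/16$, the solution $R=R_0t^{2/3}-3\alpha t/4$. The full equation has since been studied by phase-plane methods, by Maharaj and Govinder \cite{mg}, by Bogadi et al.\ \cite{bogadi} and, for $\beta=0$, by Govinder, Govender and Maharaj \cite{ggm}. These works describe fixed points, asymptotic regimes and phase portraits. To our knowledge it has remained open when (\ref{bc}) has a general solution in closed form, and which initial data produce a horizon. We answer both questions.

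Our treatment of integrability draws on work outside relativity. For $Q=0$, equation (\ref{bc}) turns out to be equivalent to a quintic Duffing oscillator, whose Liouvillian integrable cases were classified by Demina and Kuznetsov \cite{dk}. We include the singular charge term and allow a much larger class of functions. The criterion that we use is due to Casale \cite{casale} and to Lei \cite{lei}, who applied it to the van der Pol equation. On the physical side, extremal black holes as thresholds of collapse were established for Vlasov matter by Kehle and Unger \cite{ku}, with a precursor for thin shells in \cite{pros}. The associated exponent $1/2$ was observed numerically in \cite{mrt,east} and proved for a scalar field model in \cite{aku}. Here we show that this phenomenon occurs for heat-conducting stars.

Section~\ref{s2} derives (\ref{bc}), states the classification of its integrable cases and solves them. Section~\ref{s3} describes the end states, Section~\ref{s4} examines the luminosity and the energy conditions, and Section~\ref{s5} concludes. The longer proofs are in Appendix~\ref{app}.

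\section{Dissipative collapse}\label{s2}

A separable, shear-free, spherically symmetric interior can be written as
\begin{equation}
ds^2=-N(r)^2dt^2+R(t)^2\left[dr^2+S(r)^2d\Omega^2\right].
\end{equation}
We rescale the coordinates so that $N=S=1$ on the surface $\Sigma$. Then $t$ is the proper time of the surface and $R>0$ is its areal radius. The fluid has density $\rho$, pressures $p_r$ and $p_t$, radial heat flux $q$, and charge $\ell(r)$ inside radius $r$. The Einstein--Maxwell equations are (compare \cite{ggm})
\begin{align}
8\pi R^2\rho&=\frac{3\dot R^2}{N^2}+\frac{1-S'^2}{S^2}-\frac{2S''}{S}-\frac{\ell^2}{R^2S^4}-\Lambda R^2,\label{f1}\\
8\pi R^2p_r&=-\frac{2R\ddot R+\dot R^2}{N^2}+\frac{S'^2-1}{S^2}+\frac{2N'S'}{NS}+\frac{\ell^2}{R^2S^4}+\Lambda R^2,\\
8\pi R^2p_t&=-\frac{2R\ddot R+\dot R^2}{N^2}+\frac{N''}{N}+\frac{S''}{S}+\frac{N'S'}{NS}-\frac{\ell^2}{R^2S^4}+\Lambda R^2,\\
8\pi R^2q&=-\frac{2N'\dot R}{N^2}.\label{f4}
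\end{align}
The exterior is the charged Vaidya metric with $Q=\ell_\Sigma$,
\begin{equation}
ds^2=-F\,dv^2-2\,dv\,d{\sf r}+{\sf r}^2d\Omega^2,\qquad
F=1-\frac{2M(v)}{\sf r}+\frac{Q^2}{{\sf r}^2}-\frac{\Lambda{\sf r}^2}{3}.
\end{equation}
Put $k=N'_\Sigma$ and $\Gamma=S'_\Sigma$. The junction conditions \cite{santos,bogadi} are
\begin{equation}\label{junction}
F_\Sigma=\Gamma^2-\dot R^2,\qquad \dot v=\frac1{\Gamma+\dot R},\qquad (p_r)_\Sigma=q_\Sigma .
\end{equation}
The last of these is (\ref{bc}), with
\begin{equation}\label{ab}
\alpha=-2k,\qquad \beta=\Gamma^2+2k\Gamma-1 .
\end{equation}
Differentiating the first and using (\ref{bc}) gives
\begin{equation}\label{mdot}
\dot M=k\dot R\,(\Gamma+\dot R).
\end{equation}
Thus a contracting star radiates outwards when $k>0$.

\subsection{The general solution}

An analytic function of several variables is \emph{differentially algebraic} if it and all its partial derivatives generate a field of finite transcendence degree over $\mathbb C$. By the chain rule, this class is closed under algebraic operations, differentiation, integration of closed one-forms, composition and local inversion. It contains every solution of an algebraic ordinary differential equation. It therefore contains the elementary functions and, for fixed parameters, the elliptic, Bessel, hypergeometric, Heun and Painlev\'e functions, together with all finite expressions built from them. By a first integral we mean a non-constant, locally defined analytic function $I(R,\dot R)$ that is constant along solutions.

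\begin{theorem}\label{T1}
Equation (\ref{bc}) has a differentially algebraic first integral if and only if
\begin{enumerate}
\item[(i)] $\alpha=0$, or
\item[(ii)] $Q=\Lambda=0$, or
\item[(iii)] $Q=0$ and $\beta=-3\alpha^2/16$.
\end{enumerate}
In all other cases there is no family of solutions $t=T(s,c)$, $R=\mathcal R(s,c)$, with $T$ and $\mathcal R$ differentially algebraic, whose orbits fill an open set of the $(R,\dot R)$ plane.
\end{theorem}

The last sentence follows from the first. For such a family the map $(s,c)\mapsto(R,\dot R)$ is locally invertible somewhere, and $c(R,\dot R)$ would be a differentially algebraic first integral. The necessity of (i)--(iii) is proved in Appendices~\ref{A2} and~\ref{A3}. We now prove sufficiency.

In case (i) there is no heat flux at the surface, and $E=R\dot R^2-\beta R+Q^2/R-\Lambda R^3/3$ is conserved. The solution is the elliptic integral
\[
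t=\pm\int R\left(\tfrac13\Lambda R^4+\beta R^2+ER-Q^2\right)^{-1/2}dR .
\]

For $\alpha\ne0$ it is useful to pass to conformal time, as in cosmology. Put $R=x^2$ and $dt=R\,d\eta$. Then $\dot R=2x_\eta/x$ and $2R\ddot R+\dot R^2=4x_{\eta\eta}/x$, so (\ref{bc}) becomes
\begin{equation}\label{osc}
4x_{\eta\eta}+2\alpha x_\eta=\beta x+Q^2x^{-3}+\Lambda x^5 .
\end{equation}
The charge contributes an Ermakov--Pinney term and the cosmological constant a Duffing term.

In case (ii), equation (\ref{osc}) is linear. If $U^2+\alpha U-\beta$ has distinct roots $U_1,U_2$, the general solution is
\begin{equation}\label{gen}
R=\left(c_1e^{U_1\eta/2}+c_2e^{U_2\eta/2}\right)^2,\qquad
t=t_0+\frac{c_1^2}{U_1}e^{U_1\eta}+\frac{c_2^2}{U_2}e^{U_2\eta}-\frac{4c_1c_2}{\alpha}e^{-\alpha\eta/2}.
\end{equation}
Here $e^{U_j\eta}/U_j$ is read as $\eta$ if $U_j=0$. For a double root, $x=(c_1+c_2\eta)e^{-\alpha\eta/4}$ and $t=\int x^2d\eta$. This is an elementary parametrisation of the quadrature in \cite{pgl}, and the linear solutions are those with $c_1c_2=0$. A first integral is $\ln R+\int 2U\,dU/(U^2+\alpha U-\beta)$, with $U=\dot R$.

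\subsection{A radiating model with a cosmological constant}

Case (iii) corresponds to the known integrable case of the quintic Duffing oscillator \cite{dk}. It takes a simple form in the original time. With $H=(\dot R+\alpha/4)/R$ we have the identity
\[
2R\ddot R+\dot R^2+\alpha\dot R+\tfrac{3}{16}\alpha^2=R^2\,(2\dot H+3H^2).
\]
Hence (\ref{bc}) reduces to $2\dot H+3H^2=\Lambda$, the equation of a flat dust universe. Setting $H=2\dot\psi/(3\psi)$ gives the general solution
\begin{equation}\label{new}
R=\psi^{2/3}\left(R_0-\frac{\alpha}{4}\int\psi^{-2/3}dt\right),\qquad \ddot\psi=\tfrac34\Lambda\psi .
\end{equation}
For $\Lambda=0$ and $\psi=t$ this is the solution $R_0t^{2/3}-3\alpha t/4$ of \cite{pgl}. A first integral is
\[
I=R\,(\Lambda-3H^2)^{1/3}+\frac\alpha2\int(\Lambda-3H^2)^{-2/3}dH ,
\]
which completes the proof of sufficiency. By (\ref{ab}), the model is realised with outgoing radiation when $0<k<2/\sqrt3$ and $\Gamma=\sqrt{1+k^2/4}-k$.

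\section{End states of collapse}\label{s3}

From now on $k>0$ and $\Gamma>0$. Let $W=-\dot R$ be the infall speed, and define
\[
h(R)=1-\frac{Q^2}{R^2}-\Lambda R^2,\qquad G(R)=\beta+1-h(R).
\]
Equation (\ref{bc}) becomes
\begin{equation}\label{W}
2R\dot W=W^2+2kW-G,\qquad\text{or}\qquad 2RW\frac{dW}{dR}=G-2kW-W^2 .
\end{equation}
We take initial data $R(0)=R_i$ and $W(0)=w\in(0,\Gamma)$, with $h(R_i)>0$. For $\Lambda=0$ the last condition says that $R_i>|Q|$. If $Q\neq0$, then $R^2h$ is a polynomial of degree at most two in $R^2$ that changes sign on $(0,R_i)$. So $h$ has exactly one zero $R_e$ there, and $h_1:=h'(R_e)>0$. If $Q=0$ we put $R_e=0$. In both cases $h>0$ on $(R_e,R_i]$.

We follow the star through its \emph{radiating phase}, the maximal time interval from $t=0$ on which $0<W<\Gamma$. During this phase the surface is untrapped and $M$ decreases. We say that the star \emph{bounces} if the phase ends at a finite time with $W=0$, $R>0$ and $\ddot R>0$. We say that it \emph{forms a black hole} if the phase ends at a finite time $t_H$ with $W=\Gamma$ and $R=R_H>0$.

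In the latter case (\ref{junction}) shows that $F_\Sigma\to0$ and $v\to\infty$ as $t\to t_H$, so the surface crosses the event horizon. The final mass and surface gravity are
\begin{equation}\label{final}
M_f=\mathcal M(R_H),\quad \mathcal M(R)=\frac R2+\frac{Q^2}{2R}-\frac{\Lambda R^3}6,\qquad
\kappa=\frac12\,\partial_{\sf r}F=\frac{h(R_H)}{2R_H}=\dot W(t_H).
\end{equation}
The last equality follows from (\ref{ab}) and (\ref{W}). Since $W$ reaches $\Gamma$ from below, $\kappa\ge0$ and $R_H\geq R_e$. The black hole is extremal when $\kappa=0$, that is, when $R_H=R_e$.

\begin{theorem}\label{T2}
There is a $w_*\in[0,\Gamma)$ such that the star forms a non-extremal black hole if and only if $w>w_*$.
\begin{enumerate}
\item[(a)] If $w_*>0$, the star with $w=w_*$ does one of three things. It forms an extremal black hole, which requires $Q\ne0$; or it tends to a static star as $t\to\infty$; or it shrinks to $R=0$ with $M\to0$ and no horizon, which requires $Q=0$.
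\item[(b)] Let $Q\neq0$ and $G>0$ on $(0,R_i]$, as holds whenever $\beta\geq0$ and $\Lambda\ge0$. Then $w_*>0$, the threshold star forms an extremal black hole, and every star with $w<w_*$ bounces. There is a constant $\nu>0$ such that, as $\delta=w-w_*\downarrow0$,
\begin{equation}\label{scaling}
R_H-R_e\sim\left(\frac{4\nu\Gamma R_e\delta}{h_1}\right)^{1/2},\quad
\kappa\sim\left(\frac{\nu\Gamma h_1\delta}{R_e}\right)^{1/2},\quad
M_f-\mathcal M(R_e)\sim\nu\Gamma R_e\delta .
\end{equation}
\item[(c)] Let $Q=\Lambda=0$ and $\beta>0$, and put $C=\sqrt{k^2+\beta}-k$. Then $w_*=C$, the threshold star is the linear solution $R=R_i-Ct$, and every star with $w<C$ bounces. For $w>C$,
\begin{equation}\label{mass}
M_f=\frac{R_i}{2}\left(\frac{w-C}{\Gamma-C}\right)^{\frac{C}{C+k}}\left(\frac{w+C+2k}{\Gamma+C+2k}\right)^{\frac{C+2k}{C+k}} .
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{A1}. Part (c) shows that, at a given radius, horizon-free collapse to a point occurs for a single initial speed. The mass law (\ref{mass}) is of the type found by Choptuik \cite{chop}, although its exponent depends on the model. By part (b), when $\beta>0$ and $\Lambda=0$, any non-zero charge with $|Q|<R_i$ replaces this threshold by an extremal black hole.

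Part (b) also bears on the charged orbits of \cite{ggm} with $\beta=0$ and $\Lambda\geq0$. These reach $\dot R=0$ and were interpreted there as cold stars. For $w\ge w_*$ an event horizon forms first. For $w<w_*$ the turning point has $\ddot R>0$, so it is not an equilibrium of (\ref{bc}).

The static threshold in (a) occurs in the model (\ref{new}). Let $\Lambda>0$ and $R_*:=\frac k2\sqrt{3/\Lambda}<R_i<\Lambda^{-1/2}$. Then
\[
R=R_*+(R_i-R_*)\,e^{-\sqrt{\Lambda/3}\,t}
\]
is a solution whose initial speed is less than $1/\sqrt3-k/2<\Gamma$. Slower stars stay below this orbit and never reach $W=\Gamma$. The point $(R_*,0)$ is a saddle, so faster stars either reach $W=\Gamma$ before $R_*$ or pass $R_*$ with $W>0$. Below $R_*$ we have $G<0$, and then $-R\,dW/dR>k$ drives $W$ to $\Gamma$. Hence $w_*=\sqrt{\Lambda/3}\,R_i-k/2$.

\section{Physical analysis}\label{s4}

By (\ref{junction}) and (\ref{mdot}), the luminosity is $L=-dM/dv=kW(\Gamma-W)^2$, and $d\ln(\Gamma-W)/dv=-\dot W$. For a non-extremal black hole $L$ therefore decays exponentially in $v$, at the rate $2\kappa$. For an extremal black hole with $\Lambda=0$, differentiating (\ref{W}) gives $\Gamma-W\sim\Gamma(t_H-t)^2/(2Q^2)$. Then $v\sim2Q^2/[\Gamma(t_H-t)]$, and the star fades as a power law,
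\begin{equation}
L\sim\frac{4kQ^4}{\Gamma v^4}\qquad(v\to\infty).
\end{equation}

To see that such collapse is possible with admissible matter, take $\Lambda=0$ and the BCD geometry with uniform charge density,
\begin{equation}\label{seed}
S=r,\qquad N=1-\tfrac k2(1-r^2),\qquad \ell=Qr^3,\qquad 0\le r\le1 .
\end{equation}
The centre is regular, $\Gamma=1$ and $\beta=2k$. Parts (b) and (c) of Theorem~\ref{T2} apply for $Q\ne0$ and $Q=0$ respectively.

\begin{proposition}
Let $0<k\le1/4$ in (\ref{seed}). In every solution that forms a black hole, including the extremal one, the fluid obeys the dominant energy condition for $0\le r\le1$ and $0\le t\le t_H$.
\end{proposition}

\begin{proof}
If $0<W<C=\sqrt{k^2+2k}-k$ at some time, then (\ref{W}) shows that $W$ keeps decreasing and no horizon forms. So $W\ge C$, and $C\ge2k$ because $k\le1/4$. Also $R\ge R_H\ge|Q|$ and $M\ge M_f\ge|Q|$. Hence (\ref{junction}) gives $W^2=2M/R-Q^2/R^2\ge Q^2/R^2$. It follows that
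\[
s=\frac kW\in\left(0,\tfrac12\right],\qquad \varepsilon=\frac{Q^2}{R^2W^2}\in[0,1],\qquad n=r^2N^2\in[0,1].
\]
In units of $W^2/(8\pi R^2N^2)$, equations (\ref{f1})--(\ref{f4}) read
\[
\rho=3-n\varepsilon,\quad p_r=2s-s^2(1-r^2)-(1-n)\varepsilon,\quad p_t=p_r-2n\varepsilon,\quad q=2sr .
\]
Put $\Delta=\sqrt{(\rho+p_r)^2-4q^2}$. The dominant energy condition holds \cite{kst} if
\[
\rho+p_r>2|q|,\qquad \rho\ge p_r,\qquad \rho-p_r+\Delta\ge2|p_t| .
\]
The second inequality is immediate, since $\rho\geq2$ and $p_r\le2s\le1$. Next,
\[
\rho+p_r-2-\tfrac12q^2\ \ge\ 2s-s^2(1+r^2)>0 .
\]
This gives $\rho+p_r>2q$. It also gives $\Delta^2>(4-\rho-p_r)^2$, so that
\[
\rho-p_r+\Delta+2p_t=\rho+p_r+\Delta-4n\varepsilon>0 .
\]
Finally, $\rho-p_r-2p_t=3+3n\varepsilon-3p_r\ge0$.
\end{proof}

Signals emitted inside the star after $t_H$ reach the surface behind the event horizon. The proposition therefore covers all the matter that an outside observer can see.

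\section{Concluding remarks}\label{s5}

We have proved two results for the temporal equation with charge and a cosmological constant. (i) It has a differentially algebraic first integral in exactly three cases. The two radiating ones are solved by (\ref{gen}) and (\ref{new}). In particular, the integration in \cite{pgl} cannot be extended in closed form to any charged star with $\alpha\neq0$. It extends to $\Lambda\ne0$ only at the value of $\beta$ for which the series of \cite{pgl} terminates. (ii) Black hole formation is governed by a single critical speed, with three possible kinds of threshold solution.

Theorem~\ref{T1} does not exclude series representations or isolated exact solutions. The physical results concern the separable class, in which no equation of state or transport law is imposed, and the charged fluid (\ref{seed}) is anisotropic. We claim the energy condition only for stars that form black holes. For (\ref{seed}) it fails near a bounce, and the heat flux reverses afterwards. We have not studied non-separable perturbations of the thresholds.

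\appendix
\section{Dynamical systems analysis, singularities and first integrals}\label{app}

\subsection{The threshold of collapse}\label{A1}

We prove Theorem~\ref{T2}. While $W>0$, the orbits of (\ref{W}) are graphs $W(R)$ that do not cross. On the line $W=\Gamma$ we have $dW/dR=-h/(2\Gamma R)$.

Let $\mathcal B$ be the set of $w$ that give a non-extremal black hole. It is open, because such orbits cross $W=\Gamma$ transversally. It is non-empty, because $h(R_i)>0$. If $w\in\mathcal B$, any faster orbit reaches $W=\Gamma$ at a larger radius, where $h>0$. Hence $\mathcal B=(w_*,\Gamma)$.

\emph{Part (a).} If the radiating phase ends at a finite time with $W=0$ and $R>0$, the end point is not an equilibrium, by uniqueness. The crossing is then transversal, and the star bounces. Bouncing is thus an open condition on $w$. So is entering $R<R_e$ during the radiating phase. Both exclude membership of $\mathcal B$, so the threshold orbit does neither.

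Along that orbit $R$ decreases to a limit $R_*\ge R_e$. If $R_*=0$, then $Q=0$ and $2M=R(1-\Gamma^2+W^2)-\Lambda R^3/3\to0$. If $R_*>0$ and the phase is finite, it ends at $W=\Gamma$, and $\kappa=0$ because $w_*\notin\mathcal B$. If $R_*>0$ and the phase is infinite, then $W$ is integrable in $t$ with bounded derivative. Hence $W\to0$ and $G(R_*)=0$, so the limit is a static solution.

\emph{Part (b).} Let $W_e(R)$ be the orbit through $(R_e,\Gamma)$. At $R_e$ it has
\[
\frac{dW_e}{dR}=0,\qquad \frac{d^2W_e}{dR^2}=-\frac{h_1}{2\Gamma R_e}<0 .
\]
As $R$ increases to $R_i$, it cannot return to $\Gamma$, where its slope would be negative. Nor can it tend to $0$, since $d(RW^2)/dR=G-2kW$ is positive for small $W$. So $0<W_e<\Gamma$ on $(R_e,R_i]$. Orbits above $W_e$ reach $\Gamma$ at some $R>R_e$. Orbits below it do not reach $\Gamma$ for $R\ge R_e$, and no black hole forms at $R<R_e$. Thus $w_*=W_e(R_i)>0$.

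For $w<w_*$ the static alternative is excluded by $G>0$. For $R<R_e$, equation (\ref{W}) gives $dW/dR\ge-h/(2\Gamma R)$. The right side is positive and not integrable at $R=0$. So $W$ vanishes at a positive radius, and the star bounces.

The solution $W(R;w)$ is smooth near $(R_e,w_*)$. The number $\nu=\partial_wW(R_e;w_*)$ is positive, because $\partial_wW$ solves a scalar linear homogeneous equation with initial value $1$. With $\xi=R-R_e$,
\[
W=\Gamma+\nu\delta-\frac{h_1\xi^2}{4\Gamma R_e}+O\left(\delta^2+|\delta\xi|+|\xi|^3\right).
\]
As $\delta\downarrow0$ we have $R_H\downarrow R_e$, since $W_e<\Gamma$ on $(R_e,R_i]$. Setting $W=\Gamma$ gives the first law in (\ref{scaling}). The other two follow from (\ref{final}) and $\mathcal M'=h/2$.

\emph{Part (c).} Here $W^2+2kW-\beta=(W-C)(W+C+2k)$, and $0<C<\Gamma$ by (\ref{ab}). Separating variables in (\ref{W}) shows that
\[
R^{C+k}\,|W-C|^{C}\,(W+C+2k)^{C+2k}
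\]
is constant. As $R$ decreases, $W$ moves away from $C$. It reaches $0$ at a positive radius if $w<C$, and $\Gamma$ at a positive radius if $w>C$. Formula (\ref{mass}) follows from $M_f=R_H/2$. \qed

\subsection{Singularity analysis}\label{A2}

In the rest of the appendix we assume that none of (i)--(iii) holds. With $y=x_\eta$, the orbits of (\ref{osc}) satisfy
\begin{equation}\label{abel}
y\,\frac{dy}{dx}+ay+g(x)=0,\qquad g=bx+cx^{-3}+ex^5,
\end{equation}
where $a=\alpha/2$, $b=-\beta/4$, $c=-Q^2/4$ and $e=-\Lambda/4$. Our assumption is that $a\ne0$ and that either $c\neq0$, or $c=0$, $e\ne0$ and $b\ne3a^2/16$. We first exclude algebraic orbits by means of Puiseux series, following the approach of Demina \cite{demina}.

\begin{lemma}\label{L1}
Equation (\ref{abel}) has no algebraic solution $y(x)$.
\end{lemma}

\begin{proof}
Let $c\neq0$, and let $y_0x^m$ be the leading term of a Puiseux expansion of $y$ at $x=0$. If $m>-1$, nothing cancels $cx^{-3}$. If $m<-1$, nothing cancels the leading term of $y\,dy/dx$. So $m=-1$, and $ay+g$ contains the term $ay_0x^{-1}\ne0$. But $y\,dy/dx$ is the derivative of the Puiseux series $y^2/2$ and has no $x^{-1}$ term. This is a contradiction.

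Let $c=0$, and expand at $x=\infty$. The same balance argument shows that the leading term is $y_0x^3$, with $3y_0^2=-e$. Put
\[
Y=y_0x^3-\frac a4x+\frac{y_2}{x},\qquad 2y_0y_2=\frac{3a^2}{16}-b\neq0 .
\]
Then $Y\,dY/dx+aY+g=ay_2x^{-1}-y_2^2x^{-3}$. The difference $u=y-Y$ therefore satisfies
\[
\frac{d}{dx}\left(Yu+\tfrac12u^2\right)+au=-ay_2x^{-1}+y_2^2x^{-3}.
\]
If $u$ has leading exponent $\mu\in(-3,3)$, the left side has leading exponent $\mu+2>-1$. If $\mu\le-3$ or $u=0$, the left side is $o(x^{-1})$. Both are impossible, since $ay_2\ne0$.
\end{proof}

\subsection{First integrals}\label{A3}

Let $K=\mathbb C(x,y)$, $f=-a-g/y$ and $D=\partial_x+f\partial_y$. The change of variables from $(R,\dot R)$ to $(x,y)$ is algebraic. A differentially algebraic first integral of (\ref{bc}) thus gives a non-constant analytic $I$ with $DI=0$ such that $I,I_y,I_{yy},\dots$ are algebraically dependent over $K$. The next two lemmas show that this is impossible, which completes the proof of Theorem~\ref{T1}. The first is the criterion of \cite{casale,lei}, and we include a direct proof.

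\begin{lemma}\label{L2}
If such an $I$ exists, then some $\sigma\in K$ satisfies
\begin{equation}\label{schw}
D\sigma+2f_y\sigma+f_{yyy}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that (\ref{schw}) has no solution in $K$. Using $\partial_yD=D\partial_y+f_y\partial_y$, we deduce three facts about $u\in K$.
\begin{enumerate}
\item[(A)] The equation $Du+f_yu+f_{yy}=0$ has no solution. Otherwise $u_y-u^2/2$ would solve (\ref{schw}).
\item[(B)] For $i\ge1$, the equation $Du+if_yu=0$ implies $u=0$. Otherwise $u_y/(iu)$ would contradict (A).
\item[(C)] The equation $Du=0$ implies $u\in\mathbb C$. Indeed $u_y=0$ by (B) with $i=1$, and then $u_x=0$.
\end{enumerate}

Put $z_i=\partial_y^iI/i!$ and $f_j=\partial_y^jf/j!$. Differentiating $DI=0$ gives
\[
Dz_i=-\sum_{j=0}^{i-1}(i-j)f_{j+1}z_{i-j}.
\]
Let $n$ be minimal such that $z_0,\dots,z_n$ are algebraically dependent over $K$. Their relations form a principal ideal $(\Phi)$ of $K[Z_0,\dots,Z_n]$. This ideal is preserved by the derivation
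\[
\mathcal D=D-\sum_{j\ge0}f_{j+1}L_j,\qquad L_j=\sum_{i>j}(i-j)Z_{i-j}\frac{\partial}{\partial Z_i},
\]
where $D$ acts on the coefficients. Since $\mathcal D$ does not raise the degree, $\mathcal D\Phi=\lambda\Phi$ for some $\lambda\in K$.

Give $Z_i$ the weight $i$. Then $L_0$ multiplies a monomial by its weight, $L_j$ lowers the weight by $j$, and $[L_i,L_j]=(i-j)L_{i+j}$. Decompose $\Phi=\Phi_m+\Phi_{m-1}+\cdots$ by weight, and scale $\Phi$ so that one coefficient of $\Phi_m$ equals $1$. Comparing that coefficient gives $\lambda=-mf_y$. The terms of weight $m-i$ then give
\begin{equation}\label{rec}
(D+if_y)\Phi_{m-i}=\sum_{j=1}^{i}f_{j+1}L_j\Phi_{m-i+j}.
\end{equation}
Taking $i=0$ and using (C), we see that $\Phi_m$ has constant coefficients. For $i=1$ the right side is $\frac12f_{yy}L_1\Phi_m$. A non-zero coefficient of $L_1\Phi_m$ would contradict (A), so $L_1\Phi_m=0$, and $\Phi_{m-1}=0$ by (B). For $i=2$ the right side is $\frac16f_{yyy}L_2\Phi_m$. A non-zero coefficient of $L_2\Phi_m$ would give a solution of (\ref{schw}), so $L_2\Phi_m=0$.

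By the commutation relations, $L_j\Phi_m=0$ for all $j\ge1$. Induction in (\ref{rec}), using (B), now gives $\Phi=\Phi_m$. If the highest variable in $\Phi$ were $Z_j$ with $j\ge2$, then $L_{j-1}\Phi=Z_1\,\partial\Phi/\partial Z_j$ would be non-zero. Hence $\Phi=Z_1^m\varphi(Z_0)$ for a non-zero $\varphi\in\mathbb C[Z_0]$. So $I_y^m\varphi(I)=0$, which together with $DI=0$ makes $I$ constant. This is a contradiction.
\end{proof}

\begin{lemma}\label{L3}
Equation (\ref{schw}) has no solution in $K$.
\end{lemma}

\begin{proof}
With $X=y\partial_x-(ay+g)\partial_y$, equation (\ref{schw}) reads
\begin{equation}\label{X}
X\sigma+\frac{2g}{y}\sigma+\frac{6g}{y^3}=0 .
\end{equation}
Let $\mathcal A=\mathbb C[x,x^{-1}]$ if $c\ne0$, and $\mathcal A=\mathbb C[x]$ if $c=0$. All coefficients of (\ref{X}) lie in $\mathcal A[y,y^{-1}]$. Suppose that $\sigma$ has a pole along an irreducible element $P$ of this ring. Then $P$ divides $XP$, since otherwise $X\sigma$ would have a pole of higher order than the other terms. This fails for $P=x-x_0$, because $XP=y$. For any other $P$, the curve $P=0$ would define an algebraic solution of (\ref{abel}), contrary to Lemma~\ref{L1}. Hence $\sigma=\sum_j\sigma_j(x)y^j$ is a finite sum with $\sigma_j\in\mathcal A$.

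The coefficient of $y^{j-1}$ in (\ref{X}) gives
\[
(2-j)\,g\,\sigma_j=a(j-1)\sigma_{j-1}-\sigma_{j-2}'-6g\,\delta_{j,-2}.
\]
Working upwards from the lowest index, we find
\[
\sigma_j=0\quad(j<-2),\qquad \sigma_{-2}=-\tfrac32,\qquad g\,\sigma_{-1}=a .
\]
So $g$ is a unit of $\mathcal A$. This is impossible when $c=0$, because then $g(0)=0$. When $c\ne0$ it forces $b=e=0$.

It remains to treat $g=cx^{-3}$. Put $\omega=xy$ and write $\sigma=\sum_mx^m\phi_m(\omega)$. Each $\phi_m$ is a Laurent polynomial with no power below $\omega^{-2}$. Equation (\ref{X}) becomes
\begin{equation}\label{phi}
\mathcal L_m\phi_m:=(\omega^2-c)\phi_m'+\left(m\omega+\frac{2c}{\omega}\right)\phi_m=a\omega\phi_{m-2}'-\frac{6c}{\omega^3}\,\delta_{m,2}.
\end{equation}
The kernel of $\mathcal L_m$ is spanned by $\omega^2(\omega^2-c)^{-1-m/2}$. This is a Laurent polynomial only if $m=-2-2n$ for an integer $n\ge0$.

Suppose that the lowest index $m$ with $\phi_m\ne0$ is less than $2$. Then $m=-2-2n$ and $\phi_m=A\omega^2(\omega^2-c)^n$ with $A\ne0$. Writing $\phi_{m+2}=\omega^2(\omega^2-c)^{n-1}\chi$ in (\ref{phi}) gives
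\[
\chi'=2aA\left(1+\frac{n\omega^2}{\omega^2-c}\right).
\]
Since $\chi$ is rational, the residues at $\omega=\pm\sqrt c$ vanish, so $n=0$. But then $\phi_{m+2}=\omega^2(2aA\omega+B)/(\omega^2-c)$ for a constant $B$, and this is not a Laurent polynomial.

Hence $\phi_m=0$ for $m<2$. Equation (\ref{phi}) now gives $\phi_2=-\frac32\omega^{-2}$, and then $\mathcal L_4\phi_4=3a\omega^{-2}$. So $\phi_4\ne0$. Let $\omega^p$ be its highest power, with $p\ge-2$. Then $\mathcal L_4\phi_4$ contains $\omega^{p+1}$ with a non-zero coefficient, because $p+4\ne0$. As $p+1>-2$, this is a contradiction.
\end{proof}

\end{document}
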